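# A 3×3 counterexample to rational dilation on the tetrablock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give three explicit commuting $3\times3$ matrices that have the closed tetrablock as a spectral set but have no rational dilation. The proof takes about a page. It uses only the definition of the tetrablock, the Schwarz–Pick inequality in the disc, a $2\times2$ determinant and the spectral theorem. No smaller counterexample exists.

## 1. Introduction

The tetrablock, introduced by Abouhajar, White and Young [1], is the bounded domain

$$
\mathbb E=\{x\in\mathbb C^3:\ 1-zx_1-wx_2+zwx_3\neq0\ \text{ whenever } |z|\le1,\ |w|\le 1\}.
$$

Let $\mathcal R$ be the algebra of quotients $p/q$ of polynomials such that $q$ has no zeros on $\overline{\mathbb E}$. Write $\|\cdot\|_\infty$ for the supremum norm on $\overline{\mathbb E}$.

A commuting triple $T=(T_1,T_2,T_3)$ on a Hilbert space $\mathcal H$ has $\overline{\mathbb E}$ as a *spectral set* if its Taylor spectrum lies in $\overline{\mathbb E}$ and $\|f(T)\|\le\|f\|_\infty$ for all $f\in\mathcal R$. Such a triple is called an *$\mathbb E$-contraction*. If the inequality also holds for all matrices over $\mathcal R$, then $\overline{\mathbb E}$ is a *complete spectral set* for $T$.

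A *rational dilation* of $T$ consists of an isometry $V:\mathcal H\to\mathcal K$ and a commuting normal triple $N$ on $\mathcal K$, with joint spectrum in the Shilov boundary $b\mathbb E\subset\overline{\mathbb E}$, such that $f(T)=V^*f(N)V$ for all $f\in\mathcal R$. *Rational dilation fails on the tetrablock* means that some $\mathbb E$-contraction has no rational dilation.

### Previous results

Pal [9] stated in 2014 that rational dilation fails on the tetrablock, and proposed an infinite-dimensional counterexample. His argument rests on a necessary condition for dilation [9, Proposition 4.5], which Ball and Sau [4] disproved. Bhattacharyya and Bhowmik [6] later constructed dilations of the proposed counterexample and of its adjoint. Ball and Sau gave other necessary conditions, but found no $\mathbb E$-contraction violating them.

The theorem was proved in September 2026 by Mandal and Ray [7], and theirs is the only valid proof I know of. It has three parts.

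1. They reduce the problem, for triples of the form $T_j=\begin{pmatrix}0&A_j\\0&0\end{pmatrix}$, to a question about Paulsen's cotangent operator space [12] of $\overline{\mathbb E}$ at $0$.
2. They identify that space with $\operatorname{MIN}(\ell_1^2\oplus_\infty\mathbb C)$. To do so they construct rational interpolating functions at every matrix size, and bound them using Redheffer products and the description of $b\mathbb E$.
3. They apply the theorem that $\operatorname{MIN}(Y)\ne\operatorname{MAX}(Y)$ for every complex Banach space $Y$ of dimension at least $3$.

This gives the existence of a counterexample of size $2n\times 2n$ for some $n$. Pal and Tomar [10, Section 2] use it as an existence result and note that this route gives them no explicit example.

### What is new

**Theorem.** *Let*

$$
T_1=T_3=\frac12\begin{pmatrix}0&0&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
T_2=\frac{\sqrt3}{2}\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix},\qquad
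P(x)=\begin{pmatrix}x_1&x_3-x_1x_2\\0&x_2\end{pmatrix}.
$$

*Then:*

- **(a)** *$T=(T_1,T_2,T_3)$ is an $\mathbb E$-contraction.*
- **(b)** *$\|P(x)\|\le1$ for every $x\in\overline{\mathbb E}$.*
- **(c)** *$\|P(T)\|>1$.*

*Consequently $\overline{\mathbb E}$ is not a complete spectral set for $T$, and $T$ has no rational dilation. Thus rational dilation fails on the tetrablock.*

The new contributions are this example and its elementary proof, which is contained entirely in Section 2. The proof needs no operator space theory, no interpolation theorem, no structure theory of $\mathbb E$-contractions and no description of $b\mathbb E$. Section 3 adds that the example has the smallest possible size, and that it violates the first necessary condition of Ball and Sau.

Several ingredients have earlier sources. Using tuples whose pairwise products vanish is Parrott's idea [11], developed by Misra [8] and Paulsen [12]. The analytic discs in the proof of (a) are also those used in [7, Proposition 3.1]. The linear fractional function in the proof of (b) comes from [1]. The polynomial $P$ is a limiting special case of the interpolating functions in [7, Section 3], but here it is bounded directly.

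## 2. Proof of the theorem

Let $\mathbb D$ be the open unit disc and let $e_1,e_2,e_3$ be the standard basis of $\mathbb C^3$. Parts (a) and (b) both follow from the same two classical facts.

**Fact 1 (Schwarz–Pick).** *If $g:\mathbb D\to\overline{\mathbb D}$ is holomorphic, then $|g'(0)|\le1-|g(0)|^2$.*

**Fact 2.** *If $|b|\le1-|a|^2$ and $|b|\le1-|d|^2$, then $M=\begin{pmatrix}a&b\\0&d\end{pmatrix}$ has norm at most $1$.*

Indeed, the Hermitian matrix $I-M^*M$ has diagonal entries $1-|a|^2\ge0$ and $1-|d|^2-|b|^2\ge|b|-|b|^2\ge0$. Its determinant is $(1-|a|^2)(1-|d|^2)-|b|^2\ge0$. Hence it is positive semidefinite.

### Proof of (a)

All products $T_iT_j$ are zero. So the $T_j$ commute, their joint spectrum is $\{0\}\subset\mathbb E$, and for $f\in\mathcal R$,

$$
f(T)=a_0I+a_1T_1+a_2T_2+a_3T_3=\begin{pmatrix}a_0&0\\ v&a_0I_2\end{pmatrix},
\qquad v=\frac12\begin{pmatrix}a_1+a_3\\ \sqrt3\,a_2\end{pmatrix},
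$$

where $a_0=f(0)$ and $a_j=\partial_jf(0)$. Suppose that $\|f\|_\infty\le1$, and put $\delta=1-|a_0|^2$.

For $\lambda\in\mathbb D$ and $|\alpha|=|\beta|=1$, the points

$$
(0,0,\lambda)\qquad\text{and}\qquad(\alpha\lambda,\ \beta\lambda,\ \alpha\beta\lambda^2)
$$

lie in $\mathbb E$, because the polynomial defining $\mathbb E$ becomes $1+\lambda zw$ and $(1-\alpha\lambda z)(1-\beta\lambda w)$ respectively. Applying Fact 1 to $f$ along these discs gives $|a_3|\le\delta$ and $|\alpha a_1+\beta a_2|\le\delta$. Since $\alpha$ and $\beta$ are arbitrary, $|a_1|+|a_2|\le\delta$.

Put $t=|a_2|$. Then $0\le t\le\delta$ and $|a_1+a_3|\le2\delta-t$, so

$$
\|v\|^2\le\frac{(2\delta-t)^2+3t^2}{4}=\delta^2-t(\delta-t)\le\delta^2 .
$$

Rotating $v$ onto a coordinate axis and reordering the basis shows that $f(T)$ is unitarily equivalent to

$$
\begin{pmatrix}a_0&\|v\|\\0&a_0\end{pmatrix}\oplus(a_0).
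$$

Since $\|v\|\le 1-|a_0|^2$, Fact 2 gives $\|f(T)\|\le1$.

### Proof of (b)

By continuity we may assume $x\in\mathbb E$. Taking $w=0$ in the definition of $\mathbb E$ shows that $1-zx_1\ne0$ for $z\in\mathbb D$. Hence

$$
g(z)=\frac{x_2-zx_3}{1-zx_1}
$$

is holomorphic on $\mathbb D$. Dividing the defining condition by $1-zx_1$ gives $1-wg(z)\ne0$ for all $|w|\le1$, so $|g(z)|<1$. Since $g(0)=x_2$ and $g'(0)=x_1x_2-x_3$, Fact 1 gives

$$
|x_3-x_1x_2|\le1-|x_2|^2 .
$$

The domain $\mathbb E$ is symmetric in $x_1$ and $x_2$, so also $|x_3-x_1x_2|\le1-|x_1|^2$. Fact 2 now gives $\|P(x)\|\le1$.

### Proof of (c)

Since $T_1T_2=0$,

$$
P(T)\begin{pmatrix}e_1\\2e_1\end{pmatrix}
=\begin{pmatrix}T_1&T_3\\0&T_2\end{pmatrix}\begin{pmatrix}e_1\\2e_1\end{pmatrix}
=\begin{pmatrix}\tfrac32\,e_2\\ \sqrt3\,e_3\end{pmatrix}.
$$

The input has squared norm $5$. The output has squared norm $\frac94+3=\frac{21}4>5$.

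### Conclusion

Suppose that $V$ is an isometry, that $N$ is a commuting normal triple with joint spectrum anywhere in $\overline{\mathbb E}$, and that $p(T)=V^*p(N)V$ for all polynomials $p$. Then

$$
P(T)=(V\oplus V)^*\,P(N)\,(V\oplus V).
$$

By (b) and the spectral theorem, $\|P(N)\|\le1$. Hence $\|P(T)\|\le 1$, contradicting (c). ∎

This also rules out the $\mathbb E$-isometric dilations considered in [4, 5, 9]. By definition, an $\mathbb E$-isometry is the restriction to a common invariant subspace of a commuting normal triple with spectrum in $b\mathbb E$. An $\mathbb E$-isometric dilation would therefore give a pair $V,N$ as above.

## 3. Two complements

Nothing in this section is needed for the theorem.

### 3.1. The example violates a condition of Ball and Sau

For an $\mathbb E$-contraction $T$, put $D=(I-T_3^*T_3)^{1/2}$. Its *fundamental operators*, introduced by Bhattacharyya [5], are the unique operators $F_1,F_2$ on $\overline{\operatorname{Ran}}\,D$ satisfying

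$$
T_1-T_2^*T_3=DF_1D,\qquad T_2-T_1^*T_3=DF_2D .
$$

Ball and Sau [4, Section 2.1, condition (1)] proved that if $T$ dilates, then $(F_1,F_2)$ is a compression of a commuting normal pair with spectrum in $\{|z_1|=|z_2|\le1\}$. In particular $\|F_2\|\le1$.

In our example $D=\operatorname{diag}(\sqrt3/2,\,1,\,1)$ and

$$
(T_2-T_1^*T_3)e_1=-\tfrac14e_1+\tfrac{\sqrt3}2e_3 .
$$

Hence $F_2e_1=-\frac13e_1+e_3$, which has norm $\sqrt{10}/3>1$. So their condition fails for $T$. This also confirms that $T$ has no dilation, independently of (b) and (c).

### 3.2. Size three is the smallest possible

Contractive two-dimensional representations of function algebras are known to be completely contractive; see Agler [2] and Paulsen [12]. For completeness, here is a proof of the case we need.

**Proposition.** *Every $\mathbb E$-contraction $S$ on a space of dimension at most $2$ has a rational dilation.*

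*Proof.* Arveson's theorem [3, Theorem 1.2.2 and its corollary] says that a rational dilation exists if $\overline{\mathbb E}$ is a complete spectral set for $S$. We verify this hypothesis.

Let $\lambda\in\overline{\mathbb E}$ be a joint eigenvalue of $S$. The algebra $\{f(S):f\in\mathcal R\}$ has dimension at most $2$, because the commutant of a nonscalar $2\times2$ matrix has dimension $2$. Its subspace $\{f(S):f(\lambda)=0\}$ annihilates a joint eigenvector, so it does not contain $I$ and has dimension at most $1$. Thus there are a matrix $B$ of norm $1$ and a linear functional $\ell$ such that

$$
f(S)=\ell(f)B\quad\text{and}\quad|\ell(f)|\le\|f\|_\infty\qquad\text{whenever } f(\lambda)=0 .
$$

If $G=(g_{ij})\in M_k(\mathcal R)$ and $G(\lambda)=0$, then $G(S)=(\ell(g_{ij}))\otimes B$. Therefore

$$
\|G(S)\|=\sup_{\|\xi\|=\|\eta\|=1}\bigl|\ell\bigl(\langle G(\cdot)\xi,\eta\rangle\bigr)\bigr|\le\|G\|_\infty. \tag{1}
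$$

Now let $F\in M_k(\mathcal R)$ satisfy $\|F\|_\infty<1$. Put

$$
C=F(\lambda),\qquad R=(I-C^*F)^{-1}(I-C^*C)^{1/2},\qquad G=(I-CC^*)^{-1/2}(F-C)R .
$$

Then $R$ is invertible in $M_k(\mathcal R)$ and $G(\lambda)=0$. Expanding, and using $C^*(I-CC^*)^{-1}=(I-C^*C)^{-1}C^*$, gives

$$
(I-F^*C)(I-C^*C)^{-1}(I-C^*F)-(F-C)^*(I-CC^*)^{-1}(F-C)=I-F^*F .
$$

Multiplying by $R^*$ on the left and by $R$ on the right yields

$$
I-G^*G=R^*(I-F^*F)R. \tag{2}
$$

This computation is valid at each point of $\overline{\mathbb E}$, and also at $S$ with $C\otimes I$ in place of $C$. At points of $\overline{\mathbb E}$, (2) gives $\|G\|_\infty\le1$, so $\|G(S)\|\le1$ by (1). Since $R(S)$ is invertible, (2) at $S$ then gives $\|F(S)\|\le1$. ∎

Both sizes in the theorem are therefore optimal. The matrices $T_j$ cannot be smaller than $3\times3$. The test function cannot be smaller than $2\times2$, because scalar functions satisfy the inequality by the definition of an $\mathbb E$-contraction.
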